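# Universality of the Dynamical Transition in Lattice Glass Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study when the dynamical glass transition of the Biroli–Mézard models on the Bethe lattice is independent of the dynamical rule. For all one-component models with $\ell\ge3$, and for the mixture $m_{13}$ at connectivity six, we prove that hopping and grand canonical dynamics have the same long-time correlations at every density. In these one-component models at connectivity six, the transition is proved to be discontinuous. More generally, for capacities below the branching number, frozen particles are the only obstruction to universality. They occur for $\ell\le2$, and in a polydisperse mixture they can arrest the hopping dynamics far below the static threshold.

---

Is the arrest of a glass former fixed by its equilibrium measure, or by the way its particles move? In mean field theory the dynamical transition is computed from statics alone, as the point where a distant boundary starts to retain information on the center of the system [3]. For single-site dynamics this identification rests on rigorous results [4,5]. They do not cover particles which only hop under hard constraints. Such particles can jam for purely kinetic reasons, as they do in the Kob–Andersen model [6].

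Biroli and Mézard [1] introduced their lattice glasses with the claim that the transition is the same for every local dynamics, and supported it by simulations. Rivoire *et al.* [2] then found a blocked structure which, in some of these models, appears before the transition computed by the cavity method. The same issue is debated for swap and grand canonical algorithms [7–9]. A blocked structure, however, only bounds the arrest density from above. To our knowledge, it has not been shown for any of these models that hopping relaxes all the way to the static threshold.

In this paper we prove, on the Bethe lattice, (1) that hopping either leaves some particles frozen or has exactly the ergodic components given by the statics, (2) that the second alternative holds at every density for $\ell\ge3$ and for the mixture simulated in [1], and (3) that these statements cannot be extended to all lattice glasses.

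We work on the infinite tree where each site has $k+1$ neighbors, with $k\ge3$ and a root $o$. For $v\ne o$, $T_v$ consists of $v$ and its descendants. A site is either a hole or carries one particle, taken from finitely many species. Species $s$ has fugacity $z_s=e^{\mu_s}$ and *capacity* $\ell_s$. A configuration is allowed if no particle has more occupied neighbors than its capacity, and a particle with exactly that many is *saturated*. The mixture $m_{13}$ has species $A$ and $B$, of capacities 1 and 3.

Put $w(r)=\sum_{\ell_s\ge r}z_s$. A *liquid state* is given by a solution $(\alpha,y)$ of the homogeneous cavity equations of [1],

$$\frac{\alpha}{1-\alpha}=(1-\alpha)^k\sum_j\binom kj w(j)y^j,\qquad y=(1-\alpha)^k\sum_j\binom kj w(j+1)y^j. \tag{1}$$

It is the Gibbs measure $P$, invariant under the symmetries of the tree, which is generated downwards as follows [10]. The children of a hole are occupied independently with probability $\alpha$. A particle whose parent has occupation $n$ is of species $s$, and has a prescribed set of $j$ occupied children, with probability proportional to $z_sy^j\,\mathbf 1\{j+n\le\ell_s\}$. Given the occupations of $v$ and of its parent, the rest of $T_v$ is independent of the exterior.

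Removing particles is always allowed. Hence a finite set is empty with a conditional probability bounded below, whatever happens outside it. Allowed modifications of finitely many sites preserve null sets.

Let $\rho$ be the density and $\mathcal T$ the $\sigma$-field of events that do not depend on any finite set of sites. Conditioning on $\mathcal T$ decomposes $P$ into pure states. The overlaps of [1] are $q_0=\rho^2$ and $q_1=E[E(n_o|\mathcal T)^2]$.

A *local dynamics* has moves of bounded range, with bounded, finite-range rates obeying detailed balance. As in [1], CA denotes hopping to a neighboring hole, and GCA denotes creation and annihilation, in both cases subject to the constraints. Start from $P$ and set $C(t)=\langle n_o(0)n_o(t)\rangle-\rho^2$. Let $\mathcal I$ be the $\sigma$-field of events almost surely unchanged by every move. Then

$$C(\infty)=\operatorname{Var}E(n_o|\mathcal I). \tag{2}$$

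Indeed, the generator is self-adjoint with the local functions as a core [4], so the semigroup converges to the projection on its kernel. A function in the kernel has zero Dirichlet form and is therefore unchanged by each move. The converse follows from detailed balance. The same formula holds for any local observable.

Always $\mathcal I\supset\mathcal T$. A function unchanged by removals is a function of the exterior of any finite set, so $\mathcal I_{GCA}=\mathcal T$ up to null sets, and $C_{GCA}(\infty)=q_1-q_0$. The problem is to find $\mathcal I_{CA}$. Call a particle *frozen* if no finite sequence of hops empties its site.

**Theorem 1.** *Let all capacities be at most $k-1$. If almost surely no particle is frozen, then $\mathcal I_{CA}=\mathcal T$. Otherwise $C_{CA}(\infty)>q_1-q_0$.*

**Theorem 2.** *Consider a one-component model with $3\le\ell\le k$, or the mixture $m_{13}$ with $k=5$ and at most 30% of $A$ particles.*

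*(a) In every liquid state, $\mathcal I_{CA}=\mathcal T$. Thus every local dynamics containing the moves of CA or of GCA has $C(\infty)=q_1-q_0$.*

*(b) At fixed composition, this common value is zero for small $y$ (low density) and positive for large $y$ (high density).*

*(c) In the one-component case with $k-\ell\le\frac95(\sqrt k-1)$, it is either zero or larger than a positive constant, uniformly on bounded ranges of $\mu$. The transition is then discontinuous. This includes $k=5$, $\ell=3,4,5$.*

**Theorem 3.** *(a) For one component with $\ell\le2$ and $k\ge4$, $C_{CA}(\infty)>q_1-q_0$ at large $\mu$.*

*(b) Let $k$ be large, $L=\ln k$ and $\eta=L^{-2/3}$. Take the mixture with $z_\ell=z(1-\eta)\eta^\ell$ for $0\le\ell\le k$ and $z_{k+1}=z\eta^{k+1}$. For all $z\le L^{5/2}$ the liquid is a pure state and $C_{GCA}(\infty)=0$. For $L^{7/3}\le z\le L^{5/2}$, a fraction $1-O(L^{-4/3})$ of its particles is frozen under CA.*

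We begin with Theorem 1. For a particle at $v\neq o$, a *push* is a finite sequence of hops inside $T_v$ which empties $v$. The particle is *stuck* if it has no push. Such hops never give the parent of $v$ more neighbors than it had initially. Being stuck therefore depends only on $T_v$ and on the occupation of the parent. Let $x$ be the probability that a given child of a hole carries a stuck particle.

**Lemma.** *If $x=0$ and all capacities are at most $k$, then $\mathcal I_{CA}=\mathcal T$.*

A particle with an occupied parent has an empty child $u$. Since $x=0$, we can push the occupied children of $u$ and then hop into $u$. So almost surely nothing is stuck, either in the configuration or in any of its countably many allowed finite modifications.

Let $\sigma,\sigma'$ be two such configurations which agree at depths $\ge R-1$ and contain the same number of particles of each species above. We claim that hops connect them. Let $N$ be the number of particles at depths $<R$, and choose $D$ with $k^{D-2}>N$. Push all particles at depth $R$, then all those at depth $R+1$, and so on down to $R+D$. Emptied levels stay empty, and the same hops work for $\sigma$ and $\sigma'$.

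Now choose one child of each site at depth $R+D-2$ as a parking site. Move the $N$ inner particles, deepest first, straight down to vacant parking sites. Each has no occupied neighbor from its first hop on, so the moves are allowed. Once all are parked, any of them can travel through the empty interior to any vacant parking site. All arrangements of the parked particles are thus connected, which proves the claim.

The conservation law is now removed by sending one particle far away, an idea familiar from exchange dynamics [11]. Let $F$ be bounded and $\mathcal I_{CA}$-measurable. Write $\tau+s_v$ for $\tau$ with a particle of species $s$ added at $v$. Set $\Delta(\tau)=|F(\tau+s_v)-F(\tau)|$ when this addition is allowed, and $\Delta=0$ otherwise.

Choose a local $G$ with $E|F-G|\le\epsilon$. Take $u\ne v$ outside the support of $G$, and let $V_u$ be the event that $u$ and its neighbors are empty. On $V_u$ the claim gives $F(\tau+s_v)=F(\tau+s_u)$ whenever $\tau+s_v$ is allowed. Also $G(\tau+s_u)=G(\tau)$. Therefore

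$$E[\Delta\mathbf 1_{V_u}]\le E\big[\mathbf 1_{V_u}|F-G|(\tau+s_u)\big]+E|F-G|\le\epsilon(1+z_s^{-1}).$$

The conditional probability of $V_u$, given all other sites, is at least a constant $c>0$. Approximating $\Delta$ by local functions gives $\liminf_{u\to\infty}E[\Delta\mathbf 1_{V_u}]\ge cE\Delta$. Since $\epsilon$ is arbitrary, $\Delta=0$. So $F$ is measurable for $\mathcal I_{GCA}=\mathcal T$, and the Lemma follows.

Suppose instead that $x>0$, with capacities at most $k-1$. With positive probability $o$ is a hole with $k+1$ stuck neighbors. As long as $o$ is empty these sites stay occupied. A particle entering $o$ would then have $k$ neighbors, which is forbidden. Hence they are all frozen.

Finally, for any capacities, the event that $o$ carries a frozen particle belongs to $\mathcal I_{CA}$. On it $E(n_o|\mathcal I_{CA})=1$, whereas $E(n_o|\mathcal T)<1$ almost surely. If it has positive probability, (2) gives $C_{CA}(\infty)>q_1-q_0$. This proves Theorem 1.

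We turn to Theorem 2(a), for which we must show that $x=0$. The mechanism is that a vacancy slides freely along a cluster of identical particles. Large clusters therefore cannot jam, and the small ones are too dilute to do so.

Let $v$ be a particle with an empty parent, and $K_v$ its connected cluster of particles. A *leaf* is a member of $K_v$ with no occupied child. Call a hole *open* if none of its children is stuck. It fails to be open with probability

$$b=1-(1-x)^k.$$

Assume that the model has one component, or that $v$ is of type $B$. Suppose that a leaf $v_n$, reached by the path $v=v_0,\dots,v_n$, has an open child $u$. The sites $v_0,\dots,v_{n-1}$ carry the same species, because an $A$ with an occupied parent is a leaf.

Push the occupied children of $u$. The configuration with the leaf's particle at $u$ and the species of $v$ on all of $v_0,\dots,v_n$ is allowed. The successive hops $v_n\to u$, $v_{n-1}\to v_n,\dots,v_0\to v_1$ produce this configuration with one particle deleted. They are thus allowed, and $v$ is not stuck.

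Explore $K_v$ one site at a time. Each new site has a fixed positive chance of being a leaf with a child whose own children are all empty. An infinite cluster therefore almost surely has a leaf with an open child. In a finite cluster, select a leaf by a rule depending only on $K_v$. Its $k$ children root independent subtrees, so none is open with probability $b^k$. For one component this gives

$$x\le x_0b^k, \tag{3}$$

where $x_0$ is the probability that a child of a hole is a particle with a finite cluster.

Write $S_j(y)=\sum_{i\le j}\binom kiy^i$. Equations (1) give $\alpha/(1-\alpha)=yS_\ell(y)/S_{\ell-1}(y)$. Below its first site, a cluster is a branching process with generating function $f(s)=S_{\ell-1}(ys)/S_{\ell-1}(y)$. Its extinction probability $\varphi$ obeys $f(\varphi)=\varphi$ and $f'(\varphi)\le1$. With $y_*=y\varphi$ and $e_j=\binom kjy_*^j$, these read

$$\frac{y_*}{S_{\ell-1}(y_*)}=\frac y{S_{\ell-1}(y)},\qquad \sum_{j=2}^{\ell-1}(j-1)e_j\le1 .$$

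It follows that

$$x_0=\alpha\frac{S_\ell(y_*)}{S_\ell(y)}=(1-\alpha)\omega,\qquad \omega=y_*\Big(1+\frac{e_\ell}{S_{\ell-1}(y_*)}\Big).$$

Here the hypothesis $\ell\ge3$ enters. It gives $e_2\le1$, hence $\xi:=ky_*\le\sqrt3$. It also gives $e_{\ell-1}\le1$, $e_\ell\le\xi e_{\ell-1}/3$ and $S_{\ell-1}(y_*)\ge1+\xi+e_{\ell-1}$. Therefore

$$k\omega\le\xi\Big(1+\frac{\xi}{3(2+\xi)}\Big)\le2 .$$

Since $x_0\le\alpha$, we get $x_0\le(1-x_0)\omega$, so $x_0\le2/(k+2)$ at every chemical potential. Using $x\le x_0$ in $k-1$ of the factors $b$ in (3), and $b\le kx$ in the last one,

$$x\le x\,\frac{2k}{k+2}\Big[1-\Big(\frac k{k+2}\Big)^k\Big]^{k-1}.$$

The coefficient of $x$ is below $0.74$, $0.69$ and $0.63$ for $k=3,4,5$. For $k\ge6$ it is below $2(1-e^{-2})^5<0.97$. Hence $x=0$.

For $m_{13}$ with $k=5$, an $A$ particle with an empty parent has at least four empty children. It can be pushed if one of them is open. Thus $x\le x_0b^4$, where $x_0$ is now the probability that a child of a hole is an $A$, or a $B$ with a finite cluster.

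Let $\kappa=z_A/z_B$. The generating function is $(\kappa+S_2(ys))/(\kappa+S_2(y))$. Its fixed point equation is quadratic, and gives $y_*=\min\{y,(1+\kappa)/(10y)\}$. From (1),

$$x_0=\frac{\kappa(1+5y)+S_3(y_*)}{(\kappa+S_2(y))/y+\kappa(1+5y)+S_3(y)} .$$

The condition on the composition is

$$\kappa(1+6y)\le\tfrac37(1+6y+15y^2+20y^3). \tag{4}$$

By (4), $x_0<1/2$ as soon as

$$2S_3(y_*)<H(y):=\frac1y+\frac{39+87y+25y^2+10y^3}7 .$$

For $y\le1/2$, use $y_*\le y$. The function $7(H-2S_3)=7/y+25+17y-115y^2-130y^3$ decreases on this interval and equals $5/2$ at $y=1/2$.

For $y\ge1/2$, (4) gives $\kappa\le\frac37(1+2y+\frac{10}3y^2)$, so $y_*\le(13/5+y)/7$. Expanding, $2S_3(y_*)\le10+5y+y^2+y^3$. Then $H-2S_3(y_*)\ge1/y+7y-9/2>0$.

We conclude that $x\le\frac12[1-(1-x)^5]^4$. The right side increases with $x$. Starting from $x\le1/2$, it gives the successive bounds $0.45$, $0.41$, $0.38$, $0.35$, $0.31$, $0.26$, $0.19$, $0.10$. Then $x\le(5x)^4/2\le0.32\,x$, and $x=0$. The Lemma now proves Theorem 2(a).

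We next show that there is a transition. At fixed composition, (1) determines $\alpha$ and the fugacities as functions of $y$. As $y\to0$ the fugacities vanish, and the Gibbs measure is unique by Dobrushin's criterion [10]. As $y\to\infty$, $\alpha\to1$ and particles are saturated with probability tending to one.

Say that a site *passes* if it is occupied and its number of occupied children equals one of the capacities. The capacities contain no two consecutive integers. Hence, for any $\epsilon>0$ and large $y$, a child of a hole passes with probability at least $1-\epsilon$. A child of a particle passes with probability at most $\epsilon$, whatever its own occupation.

Given the occupations at two distant consecutive depths, estimate the others upwards. Declare a site empty if more than half of its children pass according to the values already declared. Suppose that all deeper estimates err with probability at most $\epsilon$, conditionally on the occupations of the site and its parent. Each child then votes wrongly with probability at most $(k+2)\epsilon$. These errors are independent if the site is a hole, and independent given the children's occupations if it is a particle.

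A wrong estimate needs two wrong votes, so it has probability at most $k^2(k+2)^2\epsilon^2\le\epsilon$ for small $\epsilon$. An occupation can thus be recovered from arbitrarily distant data. Hence $q_1>q_0$, which proves Theorem 2(b).

For Theorem 2(c), label each site as a hole, a particle with empty parent, or a particle with occupied parent. Let $a_0$ and $a_1$ be the probabilities that a given child is occupied in the last two cases. Along a downward path the labels form a Markov chain with matrix

$$M=\begin{pmatrix}1-\alpha&\alpha&0\\1-a_0&0&a_0\\1-a_1&0&a_1\end{pmatrix}.$$

With $\beta=k(a_0-a_1)$, its nontrivial eigenvalues solve

$$\lambda^2+(\alpha-a_1)\lambda+\alpha\beta/k=0. \tag{5}$$

We show that $k|\lambda|^2<1$ for every $y$. This is the stability criterion used in [1,2].

Let $\pi=1-S_{\ell-1}(y)/S_\ell(y)$ be the probability that a particle with empty parent is saturated. Then $a_0=\pi\ell/k+(1-\pi)a_1$, so $\beta=\pi(\ell-ka_1)\ge\pi$. Also $\beta\le1$. Indeed the binomial weights are log-concave, so the mean distance to the cutoff is no larger for the cutoff $\ell-1$ than for $\ell$.

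Counting the configurations with a given child occupied or empty gives $a_0=y(1-\pi)(1-a_1)$. Together with $\alpha/(1-\alpha)=y/(1-\pi)$, this yields

$$k(\alpha-a_1)=\alpha\big[(k-\ell)\pi(2-\pi)+\beta(2-\pi)\big]+(1-\alpha)\beta .$$

Now $\pi(2-\pi)\le\beta(2-\beta)\le\frac59(1+\beta)$ and $\beta(2-\pi)\le1+\beta$. Under the hypothesis of (c), the bracket is at most $\sqrt k(1+\beta)$. Thus $0\le\sqrt k(\alpha-a_1)<1+\alpha\beta$, with $0<\alpha\beta<1$. These inequalities place both roots of (5) in $|\lambda|<k^{-1/2}$.

Stability excludes a small nonzero overlap, by an expansion of the type used for robust reconstruction [12]. Let $\nu$ be the stationary law of $M$, which has positive entries, and let $\|\cdot\|$ be the norm of $L^2(\nu)$. Let $1+D(\zeta)$ be the density of the labels $n$ generations below a site of label $\zeta$, relative to their $\nu$-averaged law. The vector $D$ is bounded, has zero $\nu$-average, and has zero expectation under that law. By the Markov property, $s_n=E\|D\|^2$ decreases to a limit $s_\infty$.

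Adding $g$ generations gives the density

$$Z(\zeta)=E\Big[\prod_{j=1}^{k^g}\big(1+D_j(\zeta_j)\big)\,\Big|\,\zeta\Big]$$

relative to a product law under which the $D_j$ are independent. With $\bar Z=\sum_\zeta\nu(\zeta)Z(\zeta)$, we have $s_{n+g}=E[\|Z-\bar Z\|^2/\bar Z]$.

The terms in the expansion of the product are orthogonal. The linear part is $\sum_jM^gD_j$, and the higher terms have second moment $O(s_n^2)$. Since $\bar Z$ has no linear part, the event $\bar Z<1/2$ has probability $O(s_n^2)$, and on it the integrand is bounded. Consequently

$$s_{n+g}\le2k^g\|M^g\|_0^2\,s_n+C_gs_n^2,$$

where $\|\cdot\|_0$ is the operator norm on vectors of zero average. Choose $g$ so that the first coefficient is at most $1/2$. Then $s_\infty=0$ or $s_\infty\ge1/(2C_g)$, with constants locally uniform in $y$.

If $s_\infty=0$, the distant part of each branch becomes independent of its initial label. The branches below a sphere are conditionally independent, so $\mathcal T$ is trivial and $q_1=q_0$.

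Conversely, let $p_1,p_2,p_3$ be the posterior probabilities of the three labels at $v$, given distant labels in $T_v$. The posterior occupations of $v$ and of its parent are $1-p_1$ and $p_3+\alpha p_1$. They determine the $p_i$ linearly, and each has limiting variance at most $q_1-q_0$. Hence $s_\infty\le C(q_1-q_0)$. Together with (b), which covers small $y$, this proves (c).

It remains to prove Theorem 3. We use a blocked structure in the spirit of [2]. Let $W$ be a set of particles adjacent to a hole $u$. Say that $u$ is *barred* to $v\in W$ if $W\setminus\{v\}$ contains a saturated particle, or has more elements than the capacity of $v$.

A particle with an empty parent, or at the root, is always *anchored* at order 0. A hole $u$, child of a particle $p$, is *sealed* at order $n$ if it has a set $W$ of children, anchored at order $n$, such that $u$ is barred to every member of $W\cup\{p\}$. A particle $v$ is anchored at order $n+1$ if all empty children of members of $K_v$ are sealed at order $n$. These events decrease with $n$.

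A particle at the root which is anchored at all orders is frozen. To see this, choose at each hole bordering its cluster a set $W$ valid at all orders, add the clusters of $W$, and iterate. The first particle of the resulting set to move would have to enter a hole barred to it. The particles barring it, and their initial neighbors, are still in place, so the move is forbidden.

For part (a), let $\epsilon$ be the probability that a child of a hole is not a saturated particle. It tends to zero as $\mu\to\infty$, and $E|K_v|\le C/\epsilon$. Indeed $|K_v|\le2$ for $\ell\le1$. For $\ell=2$ one has $E|K_v|\le3+2ky$ and $\epsilon\ge c/y$ at large $y$.

Let $g_n$ be the probability that a child of a hole is not a saturated particle anchored at order $n$. A hole with two such particles as children is sealed, so

$$g_{n+1}\le\epsilon+C\epsilon^{-1}g_n^{k-1}.$$

For $k\ge4$ and small $\epsilon$, induction from $g_0=\epsilon$ gives $g_n\le2\epsilon$. A particle at the root is then frozen with probability $1-O(\epsilon^{k-2})$, which proves (a).

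In the mixture of part (b), $w(r)=z\eta^r$. Summing over species leaves an antiferromagnetic Ising model. The children of a particle are occupied independently with a probability $a$, where

$$\frac a{1-a}=\frac{\eta^2\alpha}{1-\alpha},\qquad \frac\alpha{1-\alpha}=z(1-\alpha+\eta^2\alpha)^k,\qquad \rho=\frac\alpha{1+\alpha-a}.$$

Given the occupations, the capacities are independent. A particle with $r\le k$ neighbors is unsaturated with probability $\eta$, and has capacity at least $r+j$ with probability at most $\eta^j$.

Put $m=k\alpha$. Since $z\ge\alpha e^{(1-\eta^2)m}$, the bound $z\le L^{5/2}$ implies $m\le2L$, and then $z=(1+o(1))\alpha e^m$. If also $z\ge L^{-2}$, then $m=(1+o(1))L$ and $ka=(1+o(1))L^{-1/3}$. From here on, constants do not depend on $k$.

To prove purity we use a second moment recursion, as is done for the hard-core gas [13]. Let $P_1,P_0$ be the laws of the occupations $n$ generations below a particle and below a hole. Let $X_n$ be the posterior probability that the top site is occupied, and set

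$$d_n=E[X_n|\text{occupied}]-\rho=\rho(1-\rho)^2\int\frac{(P_1-P_0)^2}{\rho P_1+(1-\rho)P_0}.$$

One branch contributes to the $\chi^2$ divergence at the next generation the amount

$$\chi=(\alpha-a)^2\int\frac{(P_1-P_0)^2}{\alpha P_1+(1-\alpha)P_0}\le\frac{\alpha^2d_n}{\rho(1-\rho)(1-\alpha)} .$$

Here we used $\alpha\ge\rho$. The $k$ branches are independent, so $d_{n+1}\le\rho[(1+\chi)^k-1]$, and

$$d_{n+1}\le\alpha\,(e^{m'd_n}-1),\qquad m'=m+o(1). \tag{6}$$

Once $m'd_n\le1$, (6) gives $d_{n+1}\le2\alpha m'd_n\le d_n/2$, and $d_n\to0$. If $z\le L^{-2}$, this happens at $n=1$, because $d_1\le2z$.

If $z>L^{-2}$, a particle has at least two occupied children with probability $(\frac12+o(1))L^{-2/3}$. On this event the posterior odds that it is a particle are at most $2z\eta^4\le2L^{-1/6}$. Therefore $d_1\le1-L^{-2/3}/3$, and (6) gives $d_2\le2z\,e^{-L^{1/3}/4}$. Again $m'd_2\le1$.

So $d_n\to0$ throughout $z\le L^{5/2}$. Capacities are generated locally from the occupations, and the argument given after the definition of $s_\infty$ shows that $\mathcal T$ is trivial.

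Now let $L^{7/3}\le z\le L^{5/2}$, so that $ke^{-m}\le2L^{-4/3}$, and put $\theta=L^{1/3}$. Let $f_n$ be the probability that a particle with empty parent is not anchored at order $n$. Assume $f_n\le1/L$, which holds for $n=0$.

At a hole $u$ with parent particle $p$, take for $W$ all children anchored at order $n$. The probability that $W$ has at most $j$ members, all unsaturated, is at most

$$\sum_{i\le j}\binom ki(\alpha\eta)^i\,[1-\alpha(1-f_n)]^{k-i}\le Ce^{-m}\sum_{i\le j}\frac{(2\theta)^i}{i!}\le C'e^{-m}\theta^j .$$

Hence $u$ fails to be barred to $p$ with probability at most $Ce^{-m}\theta^{\ell_p}$. It can fail to be barred to a child $v$ only if $p$ is unsaturated and the rest of $W$ consists of at most $\ell_v-1$ unsaturated particles. Summing over the children bounds this second probability by

$$C\,\mathbf 1\{p\text{ unsaturated}\}\,m\,e^{-m}E[\theta^{\ell_v-1}].$$

For a particle with $r$ neighbors, $E\theta^{\ell}\le\theta^r/(1-\eta\theta)\le2\theta^r$. Its number $j$ of occupied children obeys $E\theta^j\le e^{ka\theta}\le C$. Moreover $m\eta/\theta\le2$. Averaging over capacities, a hole below a particle with $r_p$ neighbors is therefore unsealed with probability at most $Ce^{-m}\theta^{r_p}$.

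Clusters are subcritical, with mean offspring $ka$, so

$$E\sum_{p\in K_v}\theta^{r_p}\le C\Big(1+\frac{\theta ka}{1-ka}\Big)\le C'.$$

Each member has at most $k$ empty children. We obtain

$$f_{n+1}\le Cke^{-m}\le C'L^{-4/3}\le1/L,$$

which closes the induction. The same estimate holds at the root, and Theorem 3 is proved. In this window of chemical potential, whose width $\frac16\ln\ln k$ is unbounded, $C_{CA}(\infty)/C(0)\to1$ as $k\to\infty$ while $C_{GCA}(\infty)=0$.

We have shown that the independence of the dynamical rule proposed in [1] is exact on the Bethe lattice for $\ell\ge3$ and for the mixture $m_{13}$ studied there. It holds for the long-time correlations at every density, and hence for the location of the transition. For $k\ge4$, the condition $\ell\ge3$ is the sharp one for this equality in one-component models. The early kinetic arrest found by the cavity method in [2] also has a rigorous example, in which the liquid is provably a pure state.

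These results have three limits. (1) They concern the liquid state on the infinite tree. This describes random regular graphs, with the volume sent to infinity before the time, whenever their Gibbs measure converges locally to the liquid; that is expected below the ideal glass transition but is not proved here. (2) We have not proved discontinuity for $m_{13}$, nor decided which arrest comes first for $\ell\le2$. (3) Nothing is asserted about the cubic lattice itself, where the dynamical transition is expected to become a crossover.
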